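\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmap}{Theorem A$'$}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title[Multiplicities and Euler obstructions of Severi strata]{Multiplicities and Euler obstructions of the Severi strata of a plane curve singularity}
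\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shende's formula expresses the multiplicities of the Severi strata of a plane curve singularity through the Euler numbers of its Hilbert schemes. Its proof is known to have a gap. We show that the formula is true exactly for the simple singularities; for $x^4+y^4$ it predicts $28$ where the multiplicity is $30$. For each genus separately, we determine the versal families on which it holds. No other formula in these Euler numbers can replace it, because the multiplicities vary in equisingular families.

The Euler numbers are known to compute the local Euler obstructions of the strata. We extend this to nested Hilbert schemes. As a result, every coefficient of the HOMFLY polynomial of an algebraic link is, up to sign, the Euler obstruction of a single Severi stratum.
\end{abstract}

\maketitle

\section{Introduction}

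Let $c$ be the germ of a reduced complex plane curve, with delta invariant $\delta$ and Milnor number $\mu$. Let $r_1,\dots,r_b$ be the multiplicities of its branches and $r=\sum r_i$. In the base $\VV$ of a versal deformation, the Severi stratum $\VV_h$ is the closure of the locus of fibres with $\delta-h$ nodes and no other singularities. Let $c^{[n]}$ be the punctual Hilbert scheme, and define integers $n_h(c)$ by
\begin{equation}\label{eq:def}
(1-q)^{1-\mu}\sum_{n\ge0}q^n\chi(c^{[n]})=\sum_h n_h(c)\,w^{\delta-h},
\qquad w=\frac{q}{(1-q)^2}.
\end{equation}
The main theorem of Shende \cite[Theorem A$'$]{Sh} asserts that these are the multiplicities of the strata at the central point:
\begin{equation}\label{eq:shende}
n_h(c)=\deg_{[c]}\VV_h .
\end{equation}

This is trivial for $h=\delta$, classical for $h=\delta-1$, and due to Fantechi, G\"ottsche and van Straten \cite{FGvS} for $h=0$. The general proof rests on a transversality lemma which is incorrect. Su, Xie and Yu \cite[\S1]{SXY}, who learned this from Shende, report that they know no counterexample to \eqref{eq:shende}. They use instead an identity of G\"ottsche and Shende \cite[Theorem 47]{GS}, in which MacPherson's local Euler obstruction takes the place of the multiplicity:
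\begin{equation}\label{eq:gs}
n_h(c)=\Eu_{\VV_h}([c]).
\end{equation}

We find the exact range of validity of Shende's theorem.

\begin{thma}
Equation \eqref{eq:shende} holds for all $h$ if and only if $c$ is a simple (ADE) singularity. If $c$ is not simple, put $k_0=2$ when $r\ge4$ and $k_0=3$ when $r=3$. Then \eqref{eq:shende} holds for $h>\delta-k_0$, and
\[
\deg_{[c]}\VV_{\delta-k_0}>n_{\delta-k_0}(c).
\]
\end{thma}

The global form \cite[Theorem A]{Sh} behaves in the same way.

\begin{thmap}
Let $\mathcal C\to\Lambda$ be a family of complete, integral, locally planar curves of arithmetic genus $g$ over a smooth base, locally versal at $\lambda$. Let $\Lambda_h$ be the locus of geometric genus at most $h$. Then
\[
\sum_n q^n\chi(\mathcal C_\lambda^{[n]})=\sum_h q^{g-h}(1-q)^{2h-2}\deg_\lambda\Lambda_h
\]
if and only if every singularity of $\mathcal C_\lambda$ is simple.
\end{thmap}

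One can also fix $h$. For $v\in\VV$, multiply the series \eqref{eq:def} over the singular points of the fibre at $v$, and let $n_h(v)$ be the coefficient of $w^{\delta-h}$ in the product. Let $R$ be the local ring of $c$ and $\tR$ its normalization. The partial normalizations with delta invariant $h$ form a projective variety
\[
P_h=\{\text{rings } R\subset R'\subset\tR \mid \dim\tR/R'=h\}.
\]

\begin{thmb}
Fix $0\le h\le\delta$. The equality $n_h(v)=\deg_v\VV_h$ holds for all $v$ near $[c]$ if and only if $P_h$ is finite. Moreover:
\begin{itemize}
\item $P_0$ and $P_1$ are always finite;
\item $P_2$ is infinite if and only if $\sum\lfloor r_i/2\rfloor\ge2$;
\item for $h\ge4$, $P_h$ is infinite if and only if $c$ is not simple and $h\le\delta-k_0$.
\end{itemize}
\end{thmb}

In particular the theorem of \cite{FGvS} extends, for all singularities, to $h=1$ and to no larger fixed $h$. The error in \eqref{eq:shende} can be arbitrarily large, and it is not a topological invariant.

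\begin{thmc}
Let $c$ be given by $y^4+B(x)y+x^n=0$, where $j=\ord B$ satisfies $3n/4<j<n$. Then
\[
n_{\delta-2}(c)=\binom{3n-4}{2},\qquad \deg_{[c]}\VV_{\delta-2}=\binom{3n-4}{2}+j-1 .
\]
\end{thmc}

Thus in the equisingular family $y^4+(\tau x^7+x^8)y+x^9$, the multiplicity is $259$ for $\tau\ne0$ and $260$ for $\tau=0$. By Maulik's theorem \cite[Theorem 1.1]{Mau}, the numbers $\chi(c^{[n]})$ are constant in this family, so they do not determine the multiplicities. The example also contradicts \cite[Corollary 6.7]{Mau}, which was an application of \eqref{eq:shende}.

It is therefore \eqref{eq:gs} that should be generalized. Let $M$ be the ideal of the origin. The nested Hilbert schemes of \cite{OS,ORS} are
\[
c^{[l,l+m]}=\{(I,J)\in c^{[l]}\times c^{[l+m]}\mid MI\subset J\subset I\}.
\]
Realize $c$ as the germ at the origin of a curve $C\subset\PP^2$ of large degree $d$ which is smooth elsewhere. Let $\Sigma_{m,k}\subset|\oO(d)|$ be the closure of the locus of curves having an ordinary $m$-fold point at the origin, $k$ nodes elsewhere, and no other singularities. For $m=1$ the origin is to be a smooth point of the curve, and for $m=0$ it is to lie off the curve.

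\begin{thmd}
For every $m\ge0$,
\[
(1-q)^{1-\mu}\sum_{l\ge0}q^l\chi(c^{[l,l+m]})=\sum_{k\ge0}w^{\binom m2+k}\,\Eu_{\Sigma_{m,k}}([C]).
\]
\end{thmd}

The case $m=0$ is \eqref{eq:gs}, and accounts for the lowest order part of the HOMFLY polynomial of the link. Theorem D accounts for the whole polynomial (Corollary \ref{cor:homfly}).

Theorems A, B and C come from comparing multiplicity and Euler obstruction on the Nash blow-up of $\VV_h$, whose central fibre lies in $P_h$. Theorem D uses the microlocal method of \cite{GS,MS} and a pointed version of the conductor argument of \cite{FGvS}. Section \ref{sec:background} collects preliminaries and Section \ref{sec:partial} studies $P_h$. Theorems A and B are proved in Section \ref{sec:proofs}, and Theorem C in Section \ref{sec:quadruple}. Section \ref{sec:nested} proves Theorem D, and with it \eqref{eq:gs}, using only Section \ref{sec:background}. Section \ref{sec:homfly} gives the application to links.

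\section{Background}\label{sec:background}

By finite determinacy and Bertini's theorem, a curve $C$ as above exists for every large $d$. We take $d$ large compared with $\mu$, write $f$ for the equation of $C$, and let $V\subset|\oO(d)|$ be a small neighborhood of $[C]$. The curves $C_v$, $v\in V$, are reduced, and $T_vV=H^0(\oO_{C_v}(d))$ surjects onto $\oO_Z$ for every $Z\subset C_v$ of length at most $d+1$. In particular the family is locally versal.

Up to smooth factors, $(\VV,\VV_{\delta-k})$ is then $(V,\Sigma_k)$, where $\Sigma_k=\Sigma_{0,k}$ is the closure of the locus of $k$-nodal curves. By \cite{DH,T}, $\Sigma_k$ has pure codimension $k$ and consists of the $v$ with $\delta(C_v)\ge k$. At a $k$-nodal curve it is smooth, and its tangent space consists of the sections vanishing at the nodes.

Let $N_c$ be the series \eqref{eq:def} and $D_c=\sum_h w^{\delta-h}\deg_{[c]}\VV_h$. For a node, $N_c=D_c=1+w$. If $C_v$ has singularities $c_i$, put
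\begin{equation}\label{eq:prod}
N_v=\prod_i N_{c_i},\qquad D_v=\sum_k w^k\deg_v\Sigma_k=\prod_i D_{c_i}.
\end{equation}
The last equality is the product formula for locally versal families \cite[(2)]{Sh}. At an arbitrary point of $V$, identity \eqref{eq:gs} reads
\begin{equation}\label{eq:gsv}
N_v=\sum_k w^k\Eu_{\Sigma_k}(v).
\end{equation}

\begin{lemma}\label{lem:nash}
Let $X\subset V$ be reduced of pure positive dimension. Let $F$ be the fibre over $v$ of its Nash blow-up $\widetilde X$, and $E$ the tautological quotient bundle of $T_vV$ on $F$. If $\dim F\le1$, then
\[
\deg_vX-\Eu_X(v)=\sum_i e_i\deg E|_{F_i}.
\]
Here the $F_i$ are the one-dimensional components of $F$, and $e_i$ is the Samuel multiplicity of the ideal of $F$ in $\oO_{\widetilde X,F_i}$. The difference is zero if $F$ is finite and positive if $\dim F=1$.
\end{lemma}

\begin{proof}
Let $s=s(F,\widetilde X)$ be the Segre class. Birational invariance gives $\deg_vX=\int s$. The formula of Gonz\'alez-Sprinberg and Verdier gives $\Eu_X(v)=\int c(E)^{-1}\cap s$. The one-dimensional part of $s$ is $\sum e_i[F_i]$. For these three facts see \cite[Proposition 4.2, Examples 4.2.9 and 4.3.4]{Fu}. Finally, $F$ lies in a Grassmannian, on which $\det E$ is ample.
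\end{proof}

For a fractional ideal $I$ of the Gorenstein ring $R$, write $I^{-1}=R:I$. Then $(I^{-1})^{-1}=I$, and for $I\subset R$ the residue pairing identifies $I^{-1}/R$ with the dual of $R/I$. The conductor is $\fc=\tR^{-1}$. Writing $I\tR=a\tR$, we have $a^{-1}\fc\subset I^{-1}$, and so
\begin{equation}\label{eq:trace}
II^{-1}\supset\fc .
\end{equation}

The case $I=J$ of the next lemma is essentially in \cite{FGvS}. We put $A=\CC\{x,y\}$ and denote images in $A/g$ by bars.

\begin{lemma}\label{lem:hb}
Let $g\in M$ be reduced, and let $I,J\subset A$ be ideals of finite colength with $g\in J$ and $MI\subset J\subset I$.
\begin{enumerate}
\item If $u\in A$ and $\bar u\in\bar J\bar I^{-1}$, there are flat deformations $I_t,J_t$ over $\CC[t]/t^2$ with $MI_t\subset J_t\subset I_t$ and $g+tu\in J_t$.
\item If $I=(u_1,u_2)\subset M$, then $\bar I\bar I^{-1}=\bar I$ if and only if $g\in I^2$.
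\end{enumerate}
\end{lemma}

\begin{proof}
Take a Hilbert--Burch resolution $0\to A^s\xrightarrow{\alpha}A^{s+1}\xrightarrow{e}I\to0$, in which $e$ is given by the signed maximal minors of $\alpha$. Write $g=e(a)$. The square matrix $\Phi=(\alpha\,|\,a)$ has determinant $g$ and cokernel $\bar I$. The submodule $L=e^{-1}(J)$ contains $MA^{s+1}$ and the columns of $\Phi$.

Let $\Psi$ be any square matrix with columns in $L$, and write $\Phi+t\Psi=(\alpha_t\,|\,a_t)$. The minors $e_t$ of $\alpha_t$ generate a flat deformation $I_t$ of $I$. Put $J_t=e_t(L+tL)$. The columns of $\alpha_t$ lie in $L+tL$, so $I_t/J_t\cong(A^{s+1}/L)\otimes\CC[t]/t^2$. Hence $J_t$ is a flat deformation of $J$ containing $MI_t$. It also contains
\[
e_t(a_t)=\det(\Phi+t\Psi)=g+t\operatorname{tr}(\adj\Phi\cdot\Psi).
\]

The rows of $\adj\Phi$ generate $\Hom(\bar I,A/g)=\bar I^{-1}$. Indeed, if $\lambda\Phi=g\lambda'$ for row vectors $\lambda,\lambda'$, then $\lambda=\lambda'\adj\Phi$. The trace above is the sum over $i$ of the $i$-th row of $\adj\Phi$ applied to the $i$-th column of $\Psi$, and these columns represent arbitrary elements of $\bar J$. So the traces fill out exactly $\bar J\bar I^{-1}$ modulo $g$. Multiplying by units $1+tu'$ adjusts $u$ by multiples of $g$, which proves (1).

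Taking $J=I$ shows that the entries of $\adj\Phi$ generate $\bar I\bar I^{-1}$. If $g=a_1u_1+a_2u_2$, these entries are $u_1,u_2,a_1,a_2$ up to sign. This gives (2).
\end{proof}

\section{Partial normalizations}\label{sec:partial}

Throughout this section $k=\delta-h$. The map $R'\mapsto K=(R')^{-1}$ identifies $P_h$ with
\[
\{K\in c^{[k]}\mid KK^{-1}=K\},
\]
since the condition says that $K^{-1}$ is the ring $K:K$.

The map $Z\mapsto H^0(I_Z(d))$ embeds $(\PP^2)^{[k]}$ in a Grassmannian. Hence the Nash blow-up $\widetilde\Sigma_k$ is the closure in $V\times(\PP^2)^{[k]}$ of the set of pairs consisting of a $k$-nodal curve and its nodes. Let $F_k\subset c^{[k]}$ be its fibre over $[C]$.

\begin{proposition}\label{prop:fibre}
\begin{enumerate}
\item $F_k\subset P_h$.
\item A curvilinear $Z\in c^{[k]}$ lies in $P_h$ if and only if $f\in I_Z^2$, and in that case it lies in $F_k$.
\item Every smoothable $R'\in P_h$ lies in $F_k$.
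\end{enumerate}
\end{proposition}

\begin{proof}
(1) An equation $g$ defines a section of the tautological rank $k$ bundle on the smooth variety $(\PP^2)^{[k]}$. At a zero $Z$, its derivative sends $\eta\in\Hom(I_Z,\oO_Z)$ to $\eta(g)$. The section and its derivative both vanish when $g\in I_Z^2$, in particular when $Z$ is a set of nodes. Their vanishing is a closed condition on $(g,Z)$, so it holds on all of $\widetilde\Sigma_k$. Lemma \ref{lem:hb}(1) with $I=J=I_Z$ now gives $\bar I_Z\bar I_Z^{-1}\subset\bar I_Z$. This argument applies over every point of $V$.

(2) The first claim is Lemma \ref{lem:hb}(2). For curvilinear $Z$, the ideal $I_Z^2$ has constant colength $3k$. So the pairs $(g,Z)\in|\oO(d)|\times(\PP^2)^{[k]}$ with $Z$ curvilinear and $g\in I_Z^2$ form a projective bundle over an irreducible base. The $k$-nodal curves with their nodes form a nonempty Zariski open subset, which is dense.

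(3) Let $\mathcal C'\to\DD$ be a smoothing of the multigerm with ring $R'$, and extend the functions $x,y$ to $\mathcal C'$. The resulting map $\mathcal C'\to\CC^2\times\DD$ is finite, and it is an embedding over a neighborhood of $c\setminus\{0\}$. Its image $\mathcal C$ is therefore a deformation of $c$. By versality, $\mathcal C$ is induced by an arc $v(t)$ in $V$.

Now $\oO_{\mathcal C'}$ is a maximal Cohen--Macaulay module over the Gorenstein ring $\oO_{\mathcal C}$. So the conductor $\Hom(\oO_{\mathcal C'},\oO_{\mathcal C})$ commutes with restriction to fibres, and cuts out a flat family $Z_t\subset C_{v(t)}$ of length $k$. For $t\ne0$ the fibre $\mathcal C'_t$ is the normalization of $\mathcal C_t$. Thus $\delta(C_{v(t)})=k$ and $v(t)\in\Sigma_k$. By (1), the only possible point of $\widetilde\Sigma_k$ over $v(t)$ is $Z_t$. Letting $t\to0$ gives $Z_0\in F_k$.
\end{proof}

Germs with $r\le2$ are simple, and so are triple points whose tangent cone is not a triple line. Suppose the cubic part of $f$ is $y^3$. If one of the monomials $x^4,x^3y,x^5$ occurs in $f$, then $c$ has type $E_6$, $E_7$ or $E_8$. Hence
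\begin{equation}\label{eq:nonsimple}
r=3\text{ and $c$ not simple}\ \Longrightarrow\ f\in(y,x^2)^3\text{ in suitable coordinates.}
\end{equation}

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item If $c$ is simple, every $P_h$ is finite.
\item If $c$ is not simple, $P_{\delta-k}$ is finite for $k<k_0$, while $F_{k_0}$ and $P_{\delta-k_0}$ have dimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A simple singularity has finitely many isomorphism classes of rank one torsion free modules \cite{GK}. The class of $R'$ determines $R'=R':R'$.

(2) There is only one ideal of each colength $k\le1$, and $c^{[2]}=\PP^1$. If $r\ge4$, then $f\in M^4\subset I_Z^2$ for every $Z\in c^{[2]}$, so $F_2=P_{\delta-2}=\PP^1$.

Let $r=3$, with coordinates as in \eqref{eq:nonsimple}. If $Z$ has length $k\ge2$, lies on a smooth arc, and satisfies $f\in I_Z^2$, then the arc meets $c$ with multiplicity at least $2k>3$. So the arc is tangent to $y=0$. Thus $P_{\delta-2}$ is finite, and $P_{\delta-3}$ contains at most $M^2$ and the ideals $(y-ax^2,x^3)$. Conversely, for every $a$,
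\[
f\in(y,x^2)^3=(y-ax^2,x^2)^3\subset(y-ax^2,x^3)^2,
\]
so these ideals lie in $F_3$ by Proposition \ref{prop:fibre}(2).
\end{proof}

We turn to small $h$. Let $t_i$ be a parameter on the $i$-th branch, and call $\dim\tR/\pi\tR$ the degree of $\pi\in\tR$. Consider the condition
\begin{equation}\label{eq:dagger}
\text{in some coordinates, $\pi\mid x$ and $\pi^2\mid y$ for some $\pi\in\tR$ of degree $3$.}\tag{$\dagger$}
\end{equation}
A triple point which is not simple satisfies \eqref{eq:dagger} with $\pi=x$, since \eqref{eq:nonsimple} makes $y/x^2$ integral over $R$.

\begin{lemma}\label{lem:bottom}
\begin{enumerate}
\item $P_0$ and $P_1$ are finite.
\item $\dim P_2\le1$, with equality if and only if $\sum\lfloor r_i/2\rfloor\ge2$.
\item If $\dim P_3\ge2$, then $c$ has a singular branch and satisfies \eqref{eq:dagger}.
\item For $h\le3$, all but finitely many points of $P_h$ lie in $F_k$.
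\end{enumerate}
\end{lemma}

\begin{proof}
By the classification of minimal ring extensions \cite{FO}, every $R'\in P_{h+1}$ is obtained from some $R''\in P_h$ in one of two ways. Either two closed points are identified, or $R'$ is the kernel of a nonzero Zariski tangent vector at a maximal ideal $M''$. The first gives finitely many $R'$ for each $R''$. In the second, $R'\supset R$ exactly when the vector lies in
\[
T=\bigl(M''/(M''^2+MR'')\bigr)^* ,
\]
so the choices form the projective space of lines in $T$.

We also use that every reduced curve germ satisfies
\[
\text{embedding dimension}\le\text{multiplicity}\le\text{delta invariant}+1.
\]
The second inequality holds because a germ with maximal ideal $M'$ lies in the subring $\CC+M'\widetilde{\oO}$ of its normalization $\widetilde\oO$. It is an equality only when the germ is this subring.

(1) For $R''=\tR$, the spaces $T$ have dimension at most one.

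(2) A member of $P_1$ has either a node joining branches $i$ and $j$, or a cusp on a branch $i$. At that point $\dim T=2$ exactly when $M\subset M''^2$. This means $r_i,r_j\ge2$ for the node, and $r_i\ge4$ for the cusp. This proves (2). The general members of the resulting pencils have one singular point, of embedding dimension two. On the branches concerned, its maximal ideal is respectively
\[
M_a=\CC\cdot(t_i,at_j)+(t_i^2,t_j^2)\tR\qquad\text{or}\qquad M_a=\CC\cdot(t_i^2+at_i^3)+t_i^4\tR .
\]

(3) Either $\dim T\ge3$ for some $R''\in P_2$, or $\dim T\ge2$ for infinitely many $R''\in P_2$. In the first case the point has embedding dimension and multiplicity $3$, and $M\subset M''^2$. A generator $\pi$ of $M''\tR$ then has degree $3$, and $\pi^2$ divides $x$ and $y$.

In the second case $M\subset M_a^2$ for infinitely many $a$ in one of the pencils above. We have respectively
\[
M_a^2\subset\CC\cdot(t_i^2,a^2t_j^2)+(t_i^3,t_j^3)\tR\qquad\text{or}\qquad M_a^2\subset\CC\cdot(t_i^4+2at_i^5)+t_i^6\tR .
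\]
So $r_i,r_j\ge3$, or $r_i\ge6$. In the former case choose $y$ vanishing on the tangent line of branch $i$, so that it has order at least $4$ there, and take $\pi=(t_i^2,t_j)$. In the latter take $\pi=t_i^3$. On the other branches put $\pi=1$. In every case $c$ has a singular branch.

(4) If $R'$ has a point of multiplicity at least $4$, then $h=3$, and $R'$ equals $\CC+M'\tR$ at that point and is smooth elsewhere. There are finitely many such rings. All other $R'$ have embedding dimension at most $3$, so they are smoothable \cite{Sc}. Apply Proposition \ref{prop:fibre}(3).
\end{proof}

\section{The proofs of Theorems A and B}\label{sec:proofs}

By Equation \eqref{eq:gsv} and Lemma \ref{lem:nash}, the coefficient of $w^k$ in $D_c-N_c$ is zero when $F_k$ is finite, and positive when $\dim F_k=1$.

\begin{proof}[Proof of Theorems A and A$'$]
Theorem A now follows from Proposition \ref{prop:fibre}(1) and Lemma \ref{lem:top}.

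Let $c_i$ be the singularities of $\mathcal C_\lambda$. Stratify the Hilbert schemes by support and use $\chi(\mathcal C_\lambda)=2-2g+\sum\mu(c_i)$. The left side in Theorem A$'$ becomes $(1-q)^{2g-2}\prod N_{c_i}$. By the product formula, the right side is $(1-q)^{2g-2}\prod D_{c_i}$. By Theorem A, the ratio $D_{c_i}/N_{c_i}$ is $1$ if $c_i$ is simple, and otherwise has the form $1+ew^k+\cdots$ with $e>0$. A product of such series is $1$ only if every factor is.
\end{proof}

For Theorem B we deform to two special singularities, both with delta invariant $6$. They are the ordinary quadruple point $X_9$, and the singularity $J_{10}$ formed by three smooth branches with pairwise simple tangency.

\begin{lemma}\label{lem:deform}
If $r\ge4$, there are fibres arbitrarily near $[c]$ whose singularities are one $X_9$ and $\delta-6$ nodes. If $c$ satisfies \eqref{eq:dagger}, the same holds with $J_{10}$ in place of $X_9$.
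\end{lemma}

\begin{proof}
Parametrize $c$ by a union of discs. In the first case write $(x,y)=(\pi\psi_1,\pi\psi_2)$ with $\pi$ of degree $4$. In the second write $(x,y)=(\pi\psi_1,\pi^2\psi_2)$ with $\pi$ of degree $3$. Perturb $\pi$ so that its zeros become simple, and then add small general polynomials to $\psi_1$ and $\psi_2$ on each disc.

The branches of the new image through the origin correspond to the zeros of $\pi$. They are smooth, and $y/x$, respectively $y/x^2$, takes distinct finite values on them. Away from the zeros of $\pi$, the perturbation moves the $1$-jets at any three points freely. So by Sard's theorem all other singularities of the image are nodes. Deforming the parametrization preserves the total delta invariant \cite{T}, \cite[II.2.6]{GLS}, which gives the number of nodes.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $k=\delta-h$. If $P_h$ is finite, so is $F_k$. The Nash blow-up is proper, so it is finite over a neighborhood of $[C]$. There Lemma \ref{lem:nash} and \eqref{eq:gsv} give $n_h(v)=\deg_v\VV_h$.

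For the converse, first let $c_0$ be $X_9$ or $J_{10}$, and let $\kappa$ be $2$ or $3$ respectively. The branches of $c_0$ are smooth. So all its varieties of partial normalizations have dimension at most one, by Lemma \ref{lem:bottom} for $h\le3$ and by Lemma \ref{lem:top} for $h\ge4$. Hence $D_{c_0}-N_{c_0}$ has nonnegative coefficients, and that of $w^\kappa$ is positive. At a fibre $v$ as in Lemma \ref{lem:deform}, Equation \eqref{eq:prod} gives
\[
D_v-N_v=(D_{c_0}-N_{c_0})(1+w)^{\delta-6}.
\]
Therefore
\begin{equation}\label{eq:range}
\deg_v\VV_h>n_h(v)\qquad\text{for}\quad 6-\kappa\le h\le\delta-\kappa .
\end{equation}

Now suppose $P_h$ is infinite. By Lemma \ref{lem:bottom} there are three cases.
\begin{itemize}
\item $h\le3$ and $\dim P_h=1$. Then $\dim F_k=1$ by Lemma \ref{lem:bottom}(4), and the equality fails at $[c]$.
\item $h=3$ and $\dim P_3\ge2$. Then \eqref{eq:dagger} holds, so $\delta\ge6$ by Lemma \ref{lem:deform}, and \eqref{eq:range} applies with $\kappa=3$.
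\item $h\ge4$. By Lemma \ref{lem:top}, $c$ is not simple and $h\le\delta-k_0$. So \eqref{eq:range} applies with $\kappa=k_0$.
\end{itemize}
This proves the equivalence.

The statements about $P_0,P_1,P_2$ are in Lemma \ref{lem:bottom}. For $h\ge4$, one implication is Lemma \ref{lem:top}. For the other, if $c$ is not simple and $4\le h\le\delta-k_0$, then \eqref{eq:range} holds at points arbitrarily near $[c]$, so $P_h$ cannot be finite.
\end{proof}

\begin{remark}
One question remains open. When $\dim F_k\ge2$, Theorem B gives a failure of \eqref{eq:shende} arbitrarily near $[c]$, but not necessarily at $[c]$. The further terms of $c(E)^{-1}$ alternate in sign, and we have not proved that $\deg_{[c]}\VV_h>n_h(c)$ in this case, although we expect it.
\end{remark}

\section{Quadruple points}\label{sec:quadruple}

Suppose $r=4$. For general $s\in\CC$, let $Q=y^4+\sum_{i\le3}Q_i(a)y^i$ be the Weierstrass polynomial of $f(a+sy,y)$. Completing the square gives $Q=G_0^2+\alpha(a)y+\beta(a)$, where
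\[
G_0=y^2+\tfrac12Q_3y+\gamma,\quad \gamma=\tfrac12Q_2-\tfrac18Q_3^2,\quad \alpha=Q_1-Q_3\gamma,\quad \beta=Q_0-\gamma^2 .
\]

\begin{proposition}\label{prop:quad}
If $r=4$, then $n_{\delta-2}(c)=\binom{\mu-1}{2}$ and
\[
\deg_{[c]}\VV_{\delta-2}=\binom{\mu-1}{2}+e,\qquad e=\min(\ord\alpha,\ord\beta)-1 .
\]
\end{proposition}

\begin{proof}
The first claim follows from
\[
N_c=(1-q)^{1-\mu}(1+q+2q^2+\cdots)=1+\mu w+\tbinom{\mu-1}{2}w^2+\cdots .
\]

Every scheme of length two is curvilinear. By the proof of Proposition \ref{prop:fibre}(2), $\widetilde\Sigma_2$ is therefore the smooth variety $\{(g,Z)\mid g\in I_Z^2\}$. Its scheme-theoretic fibre over $[C]$ is the subscheme of $(\PP^2)^{[2]}$ defined by $f\in I_Z^2$, which is supported on $c^{[2]}=\PP^1$. On this line $E$ has fibre $\oO_Z=\CC\oplus M/I_Z$, so $\deg E=1$.

Near a general point of the line, write $I_Z=(u,G)$, where $u=x-sy-a$ and $G(y)$ is monic and quadratic. Then $s$, $a$ and the two coefficients of $G$ are coordinates on $(\PP^2)^{[2]}$. Up to a unit, $f$ is $Q(a+u,y)$, and $I_Z^2=(u^2,uG,G^2)$. So the equations of the fibre are
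\[
Q(a,y)=G^2,\qquad \partial_aQ(a,y)\equiv0\pmod G .
\]
The coefficients of $y^3$ and $y^2$ in the first say that $G=G_0$. The other two coefficients then say $\alpha=\beta=0$, and the second equation says $\partial_a\alpha=\partial_a\beta=0$.

For general $s$ the fibre is thus given by $G=G_0$ and $a^e=0$. At its generic point it is a complete intersection of length $e$ in the smooth variety $\widetilde\Sigma_2$, so its Samuel multiplicity is $e$. Now apply Lemma \ref{lem:nash}.
\end{proof}

\begin{example}
For $f=x^4+y^4$ we have $\mu=9$ and $Q=((a+sy)^4+y^4)/(1+s^4)$. So $\alpha=(4s+O(s^5))a^3$, and $a^4$ divides $\beta$. Hence
\[
n_{\delta-2}(c)=28,\qquad\deg_{[c]}\VV_{\delta-2}=30 .
\]
Here is a classical cross-check, on which nothing depends. After changing coordinates and multiplying $f$ by a unit, a general two-dimensional slice has the form $f_\epsilon+t_0+t_1x$. Its discriminant is the image of the polar curve $\partial_yf_\epsilon=0$. For $\epsilon=0$ the polar has an ordinary triple point. Its image has three branches of type $(3,4)$, meeting pairwise with multiplicity $12$, so it has delta invariant $45$. For $\epsilon\ne0$ the polar is smooth, and its image has $45-3=42$ nodes and cusps. The cusps are the $3\cdot4=12$ intersections of the polar with the Hessian, which leaves $30$ nodes.
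\end{example}

\begin{proof}[Proof of Theorem C]
The equation is semi-quasihomogeneous with principal part $y^4+x^n$, so $\mu=3n-3$. The inequalities force $j\ge4$. For general $s$, the coefficients of $1,y,y^2,y^3$ in $f(a+sy,y)$ have orders $n$, $j$, at least $j-1$, and at least $j-2$ in $a$. Multiplication by a unit preserves these conditions, so they hold for $Q_0,\dots,Q_3$. Thus $\ord\gamma\ge j-1$ and $\ord(Q_3\gamma)\ge2j-3>j$. It follows that $\ord\alpha=j<\ord\beta$, and Proposition \ref{prop:quad} gives $e=j-1$.
\end{proof}

\begin{remark}
The smoothness statement \cite[Theorem B]{Sh} also fails whenever $r\ge4$. Take any smooth two-dimensional disc $\DD^2\subset V$ through $[C]$. The determinant of $T_{[C]}\DD^2\to\oO_Z$ is a section of a line bundle of degree one on $c^{[2]}$, so it vanishes at some $Z$. Since $f\in I_Z^2$, the fourfold $\mathcal C^{[2]}_{\DD^2}$ has tangent space of dimension at least five there.
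\end{remark}

\section{Relative nested Hilbert schemes}\label{sec:nested}

Fix $l$ and $m$, and now let $M$ denote the ideal sheaf of the origin in $\PP^2$. Let $H$ be the space of pairs of ideal sheaves $MI\subset J\subset I$ of colengths $l$ and $l+m$. As a scheme, it is the Grassmannian over $(\PP^2)^{[l]}$ of rank $m$ quotients of $I/MI$. Let $Y\subset V\times H$ be the subscheme where $J$ contains the equation of $C_v$. The projection $\rho:Y\to V$ is proper.

The following is known from work of Nakajima and Yoshioka \cite{NY}. We include the short proof.

\begin{lemma}\label{lem:H}
$H$ is smooth.
\end{lemma}

\begin{proof}
Fix $I$, and let $\alpha$ be a minimal Hilbert--Burch matrix for its germ at the origin, so that $\alpha(0)=0$. Lift $\alpha$ to a presentation of the universal ideal. Evaluation at the origin gives a map $\beta$ from a neighborhood of $I$ in $(\PP^2)^{[l]}$ to the space of $(s+1)\times s$ matrices.

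For a constant matrix $B$, the matrix $\alpha+tB$ presents a first order deformation $\eta$ of $I$. Any other presentation of $\eta$ lifting $\alpha$ differs from this one by automorphisms congruent to the identity modulo $t$. Since $\alpha(0)=0$, these do not change its value at the origin. So $d\beta(\eta)=B$, and $\beta$ is a submersion.

The pairs $(B,\lambda)$, where $\lambda$ is a rank $m$ quotient of $\CC^{s+1}$ and $\lambda B=0$, form a vector bundle over a Grassmannian. Locally, $H$ is the pullback of this smooth variety by $\beta$.
\end{proof}

For $v\in V$ let $\fa=M\fc\subset\oO_{C_v}$, where $\fc$ is the conductor of $C_v$. Its colength is $\delta(C_v)+\operatorname{mult}_0C_v\le\delta+r$. For a point $(v,I,J)$ of $Y$, put $\fb=\bar J\bar I^{-1}\subset\oO_{C_v}$. By \eqref{eq:trace}, $\fb\supset M\bar I\bar I^{-1}\supset\fa$.

\begin{proposition}\label{prop:smooth}
$Y$ is smooth, and the image of $d\rho$ at $(v,I,J)$ contains $H^0(\fb(d))$.
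\end{proposition}

\begin{proof}
$Y$ is the zero scheme of a section of a vector bundle on $V\times H$ with fibre $\oO_{\PP^2}/J$. Apply Lemma \ref{lem:hb}(1) at each point of the support of $\oO_{\PP^2}/J$. It shows that every $u\in H^0(\fb(d))$ lifts to a tangent vector of $Y$. It also shows that the derivative of the section along $H$ has image containing $\fb/\bar J$. The derivative along $V$ surjects onto $\oO_{C_v}/\fb$, which has length at most $\delta+r$. So the section vanishes transversally.
\end{proof}

Expand the constructible function $v\mapsto\chi(\rho^{-1}(v))$ as $\sum a_X\Eu_X$, over irreducible subvarieties $X\subset V$. As $\rho$ is a proper map of manifolds, the microlocal estimate for direct images applies \cite[Proposition 5.4.4]{KS}, \cite[\S1.1]{MS}. It says: \emph{if $a_X\ne0$ and $v\in X$ is general, then every conormal vector to $X$ at $v$ annihilates the image of $d\rho$ at some point of $\rho^{-1}(v)$.}

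\begin{proposition}\label{prop:support}
If $a_X\ne0$, then $X$ is an irreducible component of $\Sigma_{m,k}$ for some $k$.
\end{proposition}

\begin{proof}
Let $v\in X$ be general. By Proposition \ref{prop:smooth}, each conormal vector at $v$ annihilates $H^0(\fb(d))$ for some $(I,J)$. In particular
\begin{equation}\label{eq:tangent}
T_vX\supset H^0(\fa(d)).
\end{equation}

\emph{Step 1: the singularities of $C_v$.} We use the classical tangent space argument, compare \cite{DH}. Near $v$, the family of pointed curves over $X$ is equisingular. Let $u\in T_vX$ be tangent to an arc of equations $g_\tau$ in $X$. Along the arc, each branch through a singular point or through the origin has a parametrization
\[
\phi_\tau(t)=p_\tau+t^e\psi_\tau(t),\qquad\psi_\tau(0)\ne0 ,
\]
and branches which are tangent remain tangent. Write a dot for $\partial_\tau$ at $\tau=0$, and a prime for $\partial_t$. On the branch we have $(g_x,g_y)=\gamma\cdot(-y',x')$, where $\gamma$ generates the conductor because $dx/g_y$ generates the dualizing sheaf. Differentiating $g_\tau(\phi_\tau)=0$ gives
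\[
u/\gamma=\det(\dot\phi,\phi').
\]
Since $d$ is large, \eqref{eq:tangent} lets us prescribe the leading coefficients of $u$, as a section of $\fa$, independently on the branches through a given point.

At a singular point other than the origin, $\fa=\fc$ and these coefficients are $\det(\dot p,\phi'(0))$. So the vectors $\phi'(0)$ of the branches are linearly independent, and the point is a node.

At the origin, $\dot p=0$ and $\fa$ is generated on each branch by $t^e\gamma$. As $u/\gamma$ is divisible by $t^{2e-1}$, we get $e=1$. The coefficient of $t$ in $u/\gamma$ is then $\det(\dot\psi(0),\psi(0))$, a fixed nonzero multiple of the derivative of the slope of the branch. For two tangent branches these coefficients would satisfy a linear relation. So the branches are smooth and pairwise transverse.

Thus $C_v$ has an ordinary $m'$-fold point at the origin, for some $m'\ge0$, and $k$ nodes elsewhere. The locus of such curves is smooth with tangent space $H^0(\fa(d))$. By \eqref{eq:tangent}, $X$ is a component of $\Sigma_{m',k}$, and its conormal space at $v$ is the full dual of $\oO_{C_v}/\fa$.

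\emph{Step 2: $m'=m$.} If $m'=0$, then $J$ is the unit ideal at the origin, so $m=0$. Suppose $m'\ge1$. Let $S$ be the local ring of $C_v$ at the origin, $\widetilde S$ its normalization, and $x$ a general linear form. At the origin $\fa=x\fc$, so the dual of $S/\fa$ is $x^{-1}\widetilde S/S$. Choose a conormal vector whose component $\xi\in x^{-1}\widetilde S$ is such that $x\xi$ takes distinct nonzero values on the $m'$ branches.

For some $(I,J)$ this vector annihilates $\fb/\fa$. So $\xi\bar J\bar I^{-1}\subset S$, that is,
\[
\xi\bar J\subset\bar I .
\]
Since $x\bar I\subset\bar J$, the ideal $\bar I$ is a module over $S[x\xi]$. This ring separates the branches, so it contains their idempotents. As the branches are smooth, it equals $\widetilde S$. Now $x\xi$ is a unit of $\widetilde S$, whence
\[
\bar J\subset\xi^{-1}\bar I=x\bar I\subset\bar J .
\]
Therefore $m=\dim\bar I/x\bar I=m'$.
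\end{proof}

\begin{proof}[Proof of Theorem D]
Write $\rho_l$ for the map $\rho$ with parameters $l,m$. We prove that, for all $v\in V$,
\begin{equation}\label{eq:global}
(1-q)^{3d-d^2}\sum_lq^l\chi(\rho_l^{-1}(v))=\sum_jw^{\binom m2+j}\Eu_{\Sigma_{m,j}}(v).
\end{equation}
Stratify by support and use $\chi(C_v)=3d-d^2+\sum_p\mu(C_v,p)$. The left side becomes a product of local factors. Each singularity $c_i$ away from the origin contributes $N_{c_i}$. The germ $c_0$ at the origin contributes
\begin{equation}\label{eq:origin}
(1-q)^{1-\mu(c_0)}\sum_lq^l\chi(c_0^{[l,l+m]}).
\end{equation}
If the curve misses the origin, this last factor is $1$ for $m=0$ and $0$ otherwise. So \eqref{eq:global} at $v=[C]$ is Theorem D, and for $m=0$ it is \eqref{eq:gsv}.

By Proposition \ref{prop:support}, each coefficient in $q$ of the difference of the two sides is a combination of functions $\Eu_X$, with $X$ a component of some $\Sigma_{m,k}$. A nonzero combination of this kind is nonzero at a general point of an $X$ of largest dimension occurring in it. It therefore suffices to check \eqref{eq:global} when $C_v$ has an ordinary $m$-fold point $c_0$ at the origin, $k$ nodes elsewhere, and no other singularities.

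Near such a point, $\Sigma_{m,j}$ is a union of $\binom kj$ smooth sheets, one for each choice of nodes to be kept. So the right side is $w^{\binom m2}(1+w)^k$. On the left, the nodes contribute $(1+w)^k$.

It remains to evaluate \eqref{eq:origin} for $m\ge1$, which we do as in \cite[\S2.2]{ORS}. Keep the notation $S$, $x$ of the previous proof. An ideal $I\subset S$ of finite colength has $\dim I/MI\le\dim I/xI=m$. Equality holds exactly when $yI\subset xI$, that is, when $I$ is a module over $S[y/x]=\widetilde S$. Only these $I$ occur in $c_0^{[l,l+m]}$, and each determines $J=MI$. They are the ideals $(t_1^{a_1},\dots,t_m^{a_m})\cdot\fc$ with $a_i\ge0$, of colength $\binom m2+\sum a_i$. As $\mu(c_0)=(m-1)^2$, the factor \eqref{eq:origin} equals
\[
(1-q)^{1-(m-1)^2}\,q^{\binom m2}(1-q)^{-m}=w^{\binom m2}.\qedhere
\]
\end{proof}

\section{The HOMFLY polynomial}\label{sec:homfly}

Normalize the HOMFLY polynomial by
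\[
a^{-1}\mathbf P(L_+)-a\mathbf P(L_-)=z\mathbf P(L_0),\qquad \mathbf P(\text{unknot})=(a^{-1}-a)/z,
\]
and put $z=q^{-1/2}-q^{1/2}$, so that $w=z^{-2}$. Maulik \cite[Theorem 1.1]{Mau} proved the conjecture of Oblomkov and Shende \cite{OS}. In the form given in \cite[Conjecture 1]{ORS}, it states that
\[
\mathbf P(\operatorname{Link}c)=(aq^{-1/2})^{\mu-1}\sum_{l,m}q^l(-a^2)^m\chi(c^{[l,l+m]}).
\]
Substituting Theorem D gives the following.

\begin{corollary}\label{cor:homfly}
For every reduced plane curve germ $c$,
\[
\mathbf P(\operatorname{Link}c)=(az)^{\mu-1}\sum_{m,k\ge0}(-a^2)^m\,z^{-m(m-1)-2k}\,\Eu_{\Sigma_{m,k}}([C]).
\]
\end{corollary}

Distinct pairs $(m,k)$ give distinct monomials, so each coefficient is, up to sign, the Euler obstruction of one stratum. In particular all these Euler obstructions depend only on the link, in contrast with the multiplicities of Theorem C.

\begin{example}
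The link of the cusp is the trefoil, with
\[
\mathbf P=az\bigl((1+2z^{-2})-a^2(1+3z^{-2})+a^4z^{-2}\bigr).
\]
The three coefficients $1$ belong to the linear spaces $\Sigma_{0,0}$, $\Sigma_{1,0}$ and $\Sigma_{2,0}$. The coefficient $2$ is the Euler obstruction of the discriminant. The coefficient $3$ is that of the locus of curves which pass through the origin and have a node elsewhere.
\end{example}

\begin{thebibliography}{FGvS}

\bibitem[DH]{DH} S. Diaz and J. Harris, \emph{Ideals associated to deformations of singular plane curves}, Trans. Amer. Math. Soc. \textbf{309} (1988), 433--468.

\bibitem[FGvS]{FGvS} B. Fantechi, L. G\"ottsche and D. van Straten, \emph{Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. \textbf{8} (1999), 115--133.

\bibitem[FO]{FO} D. Ferrand and J.-P. Olivier, \emph{Homomorphismes minimaux d'anneaux}, J. Algebra \textbf{16} (1970), 461--471.

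\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GS]{GS} L. G\"ottsche and V. Shende, \emph{Refined curve counting on complex surfaces}, Geom. Topol. \textbf{18} (2014), 2245--2307.

\bibitem[GK]{GK} G.-M. Greuel and H. Kn\"orrer, \emph{Einfache Kurvensingularit\"aten und torsionsfreie Moduln}, Math. Ann. \textbf{270} (1985), 417--425.

\bibitem[GLS]{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Mau]{Mau} D. Maulik, \emph{Stable pairs and the HOMFLY polynomial}, Invent. Math. \textbf{204} (2016), 787--831.

\bibitem[MS]{MS} L. Migliorini and V. Shende, \emph{Higher discriminants and the topology of algebraic maps}, Algebr. Geom. \textbf{5} (2018), 114--130.

\bibitem[NY]{NY} H. Nakajima and K. Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. \textbf{20} (2011), 47--100.

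\bibitem[ORS]{ORS} A. Oblomkov, J. Rasmussen and V. Shende, \emph{The Hilbert scheme of a plane curve singularity and the HOMFLY homology of its link}, with an appendix by E. Gorsky, Geom. Topol. \textbf{22} (2018), 645--691.

\bibitem[OS]{OS} A. Oblomkov and V. Shende, \emph{The Hilbert scheme of a plane curve singularity and the HOMFLY polynomial of its link}, Duke Math. J. \textbf{161} (2012), 1277--1303.

\bibitem[Sc]{Sc} M. Schaps, \emph{Deformations of Cohen--Macaulay schemes of codimension 2 and non-singular deformations of space curves}, Amer. J. Math. \textbf{99} (1977), 669--685.

\bibitem[Sh]{Sh} V. Shende, \emph{Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation}, Compos. Math. \textbf{148} (2012), 531--547.

\bibitem[SXY]{SXY} T. Su, B. Xie and C. Yu, \emph{Log-concavity from enumerative geometry of planar curve singularities}, arXiv:2603.27888.

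\bibitem[T]{T} B. Teissier, \emph{R\'esolution simultan\'ee I, II}, in S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. \textbf{777}, Springer, 1980.

\end{thebibliography}

\end{document}
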